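# Sharp Wasserstein rates for the fluctuations of multiscale diffusions, at fixed times and on path space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a fully coupled slow–fast diffusion with noise intensity $\varepsilon$ and time-scale parameter $\eta$. Bourguin and Spiliopoulos proved that, in dimension one, its fluctuations at a fixed time approach a Gaussian law in $\mathcal W_1$, with a bound of order at best $\varepsilon^{1/4}$. We prove the optimal rate $\sqrt{\varepsilon+\eta}$. It holds in $\mathcal W_p$, in every dimension, without ellipticity, and uniformly in time when the averaged flow is contracting. When the effective covariance is nondegenerate, we also find the optimal rate for the whole trajectory in the uniform norm, which is $\sqrt\varepsilon+\sqrt\eta\log(1/\eta)$. The main tool for this is a Komlós–Major–Tusnády theorem for vector-valued martingales.

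## 1. Results

### 1.1 Setting

Let $W=(W^1,W^2)$ be a finite-dimensional standard Brownian motion. For $\varepsilon\in[0,1]$ and $\eta>0$, let $(X,Y)\in\mathbb R^d\times\mathbb R^{d'}$ solve
$$
\begin{aligned}
dX_t&=c(X_t,Y_t)\,dt+\sqrt\varepsilon\,\sigma(X_t,Y_t)\,dW^1_t,&X_0&=x_0,\\
dY_t&=\eta^{-1}f(X_t,Y_t)\,dt+\eta^{-1/2}\tau(X_t,Y_t)\,dW^2_t,&Y_0&=y_0 .
\end{aligned}\tag{1}
$$
We write $|\cdot|$ for Euclidean and Hilbert–Schmidt norms and $\|\cdot\|_r$ for the $L^r(\mathbb P)$ norm.

**(A1)** The coefficients are $C^2$ with bounded second derivatives, and $\sigma,\tau,\nabla c,\nabla\sigma,\nabla\tau,\nabla_xf$ are bounded.

**(A2)** For some $m\ge4$ and $\kappa>0$, and all $x,y,v$,
$$\langle v,\nabla_yf(x,y)v\rangle+\tfrac{m-1}{2}|\nabla_y\tau(x,y)v|^2\le-\kappa|v|^2 .$$

Let $Y^{x,y}$ be the fast process with $\eta=1$ and $X$ frozen at $x$, started at $y$. Let $\mathcal L$ be its generator and $\mu^x$ its invariant law. Set
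$$P_tc(x,y)=\mathbb E\,c(x,Y^{x,y}_t),\qquad \bar c(x)=\int c(x,y)\,\mu^x(dy),\qquad \Phi=\int_0^\infty(P_tc-\bar c)\,dt .$$
Section 2 shows that these objects are well defined. The time horizon $T$ satisfies:

**(A3)** Either $T<\infty$, or $T=\infty$ and $\langle v,\nabla\bar c(x)v\rangle\le-\beta|v|^2$ for some $\beta>0$ and all $x,v$.

Let $\dot{\bar X}=\bar c(\bar X)$ with $\bar X_0=x_0$, and put $A_t=\nabla\bar c(\bar X_t)$. Define
$$\delta=\sqrt{\varepsilon+\eta},\qquad \alpha=\varepsilon/\delta^2,\qquad H=\big(\sqrt\alpha\,\sigma,\ \sqrt{1-\alpha}\,\nabla_y\Phi\,\tau\big),$$
$$\bar q(x)=\int HH^{\top}d\mu^x=\alpha\bar q_1(x)+(1-\alpha)\bar q_2(x),$$
where $\bar q_1$ and $\bar q_2$ are the averages of $\sigma\sigma^\top$ and $(\nabla_y\Phi\,\tau)(\nabla_y\Phi\,\tau)^\top$. We compare the fluctuation process $\Theta=(X-\bar X)/\delta$ with the Gaussian process
$$dG_t=A_tG_t\,dt+\bar q(\bar X_t)^{1/2}dB_t,\qquad G_0=0, \tag{2}$$
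where $B$ is a standard Brownian motion.

We denote the $p$-Wasserstein distance by $\mathcal W_p$ on $\mathbb R^d$, and by $\mathcal W_p^{\rm path}$ on $C([0,T];\mathbb R^d)$ with the supremum norm.

### 1.2 Previous results

Suppose that $\sqrt{\varepsilon/\eta}\to\gamma\in(0,\infty]$. Spiliopoulos [S] proved that $\theta^\varepsilon=(X-\bar X)/\sqrt\varepsilon$ converges weakly to the solution $\theta$ of (2) with $\bar q_1+\gamma^{-2}\bar q_2$ in place of $\bar q$. For $d=d'=1$ and $T<\infty$, the main theorem of Bourguin and Spiliopoulos [BS] gives, after dropping dominated terms,
$$\sup_{t\le T}\mathcal W_1(\theta^\varepsilon_t,\theta_t)\le C\big(\varepsilon^{1/4}+|\eta/\varepsilon-\gamma^{-2}|^{1/2}\big).\tag{3}$$
Their setting is contained in ours. Their proofs use the bounds in (A1), including boundedness of $\tau$, and their Assumption 2.1(iv) implies (A2) with $m=7$.

Dhama [D] recently obtained (3) with $T=\infty$, in dimension one, when $\sigma,f,\tau$ do not depend on $x$. He remarks that the rate is suboptimal. His stability assumptions imply (A2) and (A3). For a related system with $\varepsilon=1$, Röckner and Xie [RX] give rates for smooth test functions.

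On path space, Gaussian approximations with an error equal to a small power of $\eta$ are known when $\varepsilon=0$. See Bakhtin and Kifer [BK] for coupled diffusions, and Kifer [Ki] for mixing fast motions, where $\mathbb E\sup_t|\Theta_t-G_t|^{2M}=O(\eta^{1/(270d)})$.

Optimal fixed-time Wasserstein rates were recently proved for Markov chains and weakly dependent sequences [ZX1, ZX2, HL]; see [FKS] for martingales. The closest result, [ZX2], assumes a time-homogeneous uniformly ergodic chain and a nondegenerate covariance. These assumptions need not hold for (1).

### 1.3 New results

Constants below may depend on the coefficients, the initial point, $T$ and $p$. They never depend on $\varepsilon$, $\eta$ or $t$.

**Theorem 1 (fixed times).** *Assume (A1)–(A3) and $1\le p<m$. There are $C,\eta_0>0$ such that, for all $\varepsilon\in[0,1]$ and $\eta\le\eta_0$,*
$$\sup_{t\le T}\mathcal W_p(\Theta_t,G_t)\le C\sqrt{\varepsilon+\eta}.$$

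**Theorem 2 (path space).** *Assume (A1), (A2), $T<\infty$ and $1\le p<m$, and let $q_0>0$. There are $C,\eta_0>0$ such that, whenever $\varepsilon\in[0,1]$, $\eta\le\eta_0$ and $\bar q(\bar X_t)\ge q_0I$ on $[0,T]$,*
$$\mathcal W_p^{\rm path}(\Theta,G)\le C\big(\sqrt\varepsilon+\sqrt\eta\,\log(1/\eta)\big).$$

**Theorem 3 (optimality).** *There are two one-dimensional systems satisfying Assumption 2.1 of [BS] with the following properties, for $T=1$ and all sufficiently small $\varepsilon,\eta$.*

*(a) The first system satisfies $\mathcal W_1(\Theta_1,G_1)\ge\mathbb E\Theta_1\ge\sqrt{\varepsilon+\eta}/C$.*

*(b) At least one of the two satisfies both $\bar q\ge1/C$ and $\mathcal W_1^{\rm path}(\Theta,G)\ge(\sqrt\varepsilon+\sqrt\eta\log(1/\eta))/C$.*

In the normalization of [BS], Theorem 1 reads as follows.

**Corollary.** *Under the assumptions of Theorem 1, if $\sqrt{\varepsilon/\eta}\to\gamma\in(0,\infty]$, then for small $\varepsilon$*
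$$\sup_{t\le T}\mathcal W_p(\theta^\varepsilon_t,\theta_t)\le C\big(\sqrt\varepsilon+|\sqrt{\eta/\varepsilon}-\gamma^{-1}|\big).$$
*Assumption 2.2(ii) of [BS] makes the last term $O(\sqrt\varepsilon)$. In their setting the rate is therefore $\sqrt\varepsilon$ for every $p<7$, and this is optimal.*

*Proof.* Let $G^{(1)},G^{(2)}$ be independent solutions of (2) with $\bar q_1,\bar q_2$ in place of $\bar q$. We have $\theta^\varepsilon=(\delta/\sqrt\varepsilon)\Theta$, and $\delta/\sqrt\varepsilon$ is bounded. In law, $(\delta/\sqrt\varepsilon)G=G^{(1)}+\sqrt{\eta/\varepsilon}\,G^{(2)}$ and $\theta=G^{(1)}+\gamma^{-1}G^{(2)}$. Now apply Theorems 1 and 3(a). ∎

Theorem 2 rests on the following strong approximation.

**Theorem 4 (KMT for martingales).** *Let $n\ge3$, $L\ge\log n$ and $b>0$. Let $(S_k,\mathcal F_k)_{0\le k\le n}$ be an $\mathbb R^d$-valued martingale with $S_0=0$ and increments $\xi_k$. Suppose there are adapted symmetric matrices $R_k$ such that, almost surely, $|R_k|\le L$ and*
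$$\mathbb E[\xi_k\xi_k^\top+R_k-R_{k-1}\mid\mathcal F_{k-1}]=I,\qquad \mathbb E\big[e^{(|\xi_k|+|R_k-R_{k-1}|)/b}\mid\mathcal F_{k-1}\big]\le2 .\tag{4}$$
*Then an extension of the probability space carries a standard Brownian motion $B$ with*
$$\mathbb P\Big(\max_{k\le n}|S_k-B_k|>CL\Big)\le Ce^{-L},\qquad C=C(d,b).$$

For independent increments, the logarithmic rate is due to Komlós, Major and Tusnády [KMT] when $d=1$ and to Zaitsev [Z] in general. Merlevède and Rio [MR] obtained it for bounded real functionals of stationary geometrically ergodic chains. I know of no earlier martingale version, even with $R_k=0$.

**Sources of the methods.** Section 2 uses the classical corrector method [PV]. Section 3 combines the Malliavin–Stein method [NP], applied to an adapted integrand as in [HNV], with a variant of the transport inequality of [LNP]. Section 4 is a Lindeberg replacement in which each step is coupled by time reversal of the heat flow [HP]. This device is closely related to stochastic localization, which was applied to central limit theorems in [EMZ]. The path-space lower bound follows the Erdős–Rényi argument [ER].

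## 2. Reduction to a stochastic integral

The coefficients of (1) are locally Lipschitz and satisfy a one-sided linear growth condition. Hence the solution is global and has all moments on bounded time intervals.

**Lemma 5.** *Let $r\ge2$ and $dU=(\mathsf A_tU+a_t)dt+(\mathsf B_tU+b_t)dW$, with adapted coefficients and $\mathsf B$ bounded. Suppose that $\langle v,\mathsf A_tv\rangle+\frac{r-1}2|\mathsf B_tv|^2\le-\lambda|v|^2$ with $\lambda>0$. Then*
$$\mathbb E|U_t|^r\le e^{-r\lambda t/2}\,\mathbb E|U_0|^r+C\int_0^te^{-r\lambda(t-s)/2}\,\mathbb E(|a_s|+|b_s|)^r\,ds .$$
*The same bound holds conditionally on the initial $\sigma$-field.*

*Proof.* By Itô's formula and Young's inequality, the drift of $|U|^r$ is at most
$$r|U|^{r-2}\big(\langle U,\mathsf AU+a\rangle+\tfrac{r-1}2|\mathsf BU+b|^2\big)\le-\tfrac{r\lambda}2|U|^r+C(|a|+|b|)^r .$$
Multiply by $e^{r\lambda t/2}$, localize, and use Fatou's lemma. ∎

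Let $dy_t=f(x_t,y_t)dt+\tau(x_t,y_t)dW^2_t$ with an adapted input $x_t$, and let $y'_t$ correspond to an input $x'_t$. Condition (A2) is preserved when $\nabla_yf$ and $\nabla_y\tau$ are averaged along a segment. Lemma 5 therefore gives
$$\|y_t\|_r\le C\big(1+\|y_0\|_r+\sup_{s\le t}\|x_s\|_r\big)\qquad(r\ge2),\tag{5}$$
$$\|y_t-y'_t\|_r^r\le e^{-r\kappa t/2}\|y_0-y_0'\|_r^r+C\int_0^te^{-r\kappa(t-s)/2}\|x_s-x'_s\|_r^r\,ds\qquad(2\le r\le m).\tag{6}$$
For (5) one takes $\mathsf B=0$ and $b=\tau$. In particular $\mu^x$ exists and is unique, its $r$-th moment is at most $C(1+|x|)^r$, and $\mathcal W_2(\mu^x,\mu^{x'})\le C|x-x'|$.

Put $\rho(x,y)=1+|x|+|y|$ and $\nu=\kappa/4$.

**Lemma 6.** *We have $|\nabla P_tc|+|\nabla^2P_tc|\le C$, and*
$$|\nabla_yP_tc|+|\nabla\nabla_yP_tc|\le Ce^{-\nu t},\qquad |P_tc-\bar c|+|\nabla_xP_tc-\nabla\bar c|\le Ce^{-\nu t}\rho .$$
*Consequently $\nabla\bar c$, $H$ and $\bar q$ are bounded and Lipschitz, uniformly in $\alpha$, and $H$ is $C^1$.*

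*Proof.* The derivatives of $Y_t=Y_t^{x,y}$ in $(x,y)$ solve the formally differentiated equations; see [Kr] for monotone drifts. Lemma 5 gives $\|\partial_yY_t\|_4\le Ce^{-\kappa t/2}$ and $\|\partial_xY_t\|_4\le C$.

The second derivatives solve the same linear equation with zero initial value. The forcing is bounded by $C(1+|\partial_xY|)^2$ for $\partial_x^2Y$, and by $C|\partial_yY|(1+|\partial_xY|+|\partial_yY|)$ for the others. Lemma 5 bounds their $L^2$ norms by $C$ and $Ce^{-\nu t}$ respectively. The chain rule gives the first two estimates.

Next, $P_{t+s}c(x,y)=\mathbb E\,P_tc(x,Y_s)$ and
$$\nabla_xP_{t+s}c(x,y)=\mathbb E\big[\nabla_xP_tc(x,Y_s)+\nabla_yP_tc(x,Y_s)\,\partial_xY_s\big].$$
These differ from $P_tc(x,y)$ and $\nabla_xP_tc(x,y)$ by at most $Ce^{-\nu t}(1+\mathbb E|Y_s-y|)\le Ce^{-\nu t}\rho$. Let $s\to\infty$. ∎

Let $\Pi_{t,s}$ be the propagator of $\dot z=A_tz$. By (A3), $\bar X$ and $\dot{\bar X}$ are bounded and $|\Pi_{t,s}|\le Ce^{-\beta(t-s)}$, where we take $\beta=1$ if $T<\infty$.

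Let $\hat Y$ solve the second equation of (1) with $\bar X$ in place of $X$, and set
$$F_t=\int_0^t\Pi_{t,s}H(\bar X_s,\hat Y_s)\,dW_s .$$
Apply (6) on the fast time scale to $\hat Y$ and to a stationary solution whose input is frozen at $\bar X_t$. Since $|\bar X_s-\bar X_t|\le C(t-s)$, this gives
$$\mathcal W_2(\hat Y_t,\mu^{\bar X_t})\le C\big(\eta+e^{-\kappa t/(2\eta)}\big).\tag{7}$$

For $T<\infty$, write $\operatorname{osc}N=\sup\{|N_t-N_s|:s,t\le T,\ |t-s|\le\eta\}$. If $N$ is a continuous martingale with $d\langle N\rangle\le C\eta^{-1}dt$, the exponential martingale inequality and a union bound give
$$\mathbb P(\operatorname{osc}N>x)\le C\eta^{-1}e^{-x^2/C},\qquad\text{hence}\qquad\|\operatorname{osc}N\|_r\le C\sqrt{\log(1/\eta)}.\tag{8}$$

**Proposition 7.** *For small $\eta$, $\sup_{t\le T}\|\Theta_t-F_t\|_m\le C\delta$. If $T<\infty$, then also*
$$\Big\|\sup_{t\le T}|\Theta_t-F_t|\Big\|_m\le C\big(\delta+\sqrt{\eta\log(1/\eta)}\big),\qquad \mathbb P\Big(\sup_{t\le T}|\hat Y_t|>x\Big)\le C\eta^{-1}e^{-x^2/C}.$$

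*Proof.* Let $t_*=\nu^{-1}\log(1/\eta)\ge1$ and define the truncated corrector
$$\tilde\Phi(x,y)=\int_0^{t_*}\big(P_tc(x,y)-P_{t_*}c(x,0)\big)dt .$$
It is $C^2$. By Lemma 6 and the equation $\partial_tP_tc=\mathcal LP_tc$,
$$|\tilde\Phi|\le C\rho,\qquad|\nabla_x\tilde\Phi|\le C(\rho\wedge t_*),\qquad|\nabla_x^2\tilde\Phi|\le Ct_*,$$
$$|\nabla_y\tilde\Phi-\nabla_y\Phi|\le C\eta,\qquad|\mathcal L\tilde\Phi+c-\bar c|\le C\eta\rho .$$
Put $Z=X-\bar X+\eta\tilde\Phi(X,Y)$ and $\rho_t=\rho(X_t,Y_t)$. Itô's formula, together with $|c|\le C\rho$ and $\eta t_*\le C$, gives
$$dZ=\big[\bar c(\bar X+Z)-\bar c(\bar X)+a_t\big]dt+\big[\delta H(X,Y)+b_t\big]dW,$$
where $|a_t|+|b_t|\le C\varepsilon+C\eta\rho_t(\rho_t\wedge t_*)$.

Let $z(t)$ and $\varrho(t)$ be the suprema over $s\le t$ of $\|Z_s\|_{2m}$ and $\|\rho_s\|_{2m}$. Both are finite. Lemma 5, or Gronwall's lemma if $T<\infty$, gives $z\le C(\delta+\eta t_*\varrho)$. By (5), $\varrho\le C(1+z+\eta\varrho)$. For small $\eta$ it follows that $\varrho\le C$ and $z\le C\delta$. Using (6), we get
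$$\|X_t-\bar X_t\|_m+\|Y_t-\hat Y_t\|_m\le C\delta .$$

The process $E=Z/\delta-F$ satisfies $|E_0|\le C\delta$ and $dE=(A_tE+a'_t)dt+b'_tdW$, where
$$|a'_t|+|b'_t|\le C\big(|Z_t|^2/\delta+\delta\rho_t^2+|X_t-\bar X_t|+|Y_t-\hat Y_t|\big).$$
The right side has $L^m$ norm at most $C\delta$. Hence $\sup_t\|E_t\|_m\le C\delta$. If $T<\infty$, the Burkholder–Davis–Gundy (BDG) inequality also gives $\|\sup_t|E_t|\|_m\le C\delta$. Since $|\Theta_t-Z_t/\delta|\le C\sqrt\eta\,\rho_t$, the first claim follows.

Now let $T<\infty$. The process $\mathcal V=(1+|Y|^2)^{1/2}$ satisfies
$$d\mathcal V\le\eta^{-1}\big(-\kappa\mathcal V+C(1+|X|)\big)dt+dN,\qquad d\langle N\rangle\le C\eta^{-1}dt .$$
Integration by parts and $|N_t-N_s|\le(1+(t-s)/\eta)\operatorname{osc}N$ show that $|\int_0^te^{-\kappa(t-s)/\eta}dN_s|\le C\operatorname{osc}N$. Thus
$$\sup_t\mathcal V_t\le C\big(1+\sup_t|X_t|+\operatorname{osc}N\big).$$
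By (1), $\|\sup_t|X_t|\|_m\le C$, so (8) gives the second claim. The same argument applied to $(\bar X,\hat Y)$ gives the third. ∎

## 3. Proof of Theorem 1

The next inequality divides by the larger of two eigenvalues. This is why Theorem 1 needs no ellipticity.

**Lemma 8.** *Let $p\ge2$. Let $F$ be a random vector and $\Gamma$ a random matrix, both in $L^p$, such that*
$$\mathbb E[F_j\psi(F)]=\sum_i\mathbb E[\Gamma_{ij}\partial_i\psi(F)]\qquad\text{for all }j\text{ and all }\psi\in C^1_b .\tag{9}$$
*If $\Sigma=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ with $\lambda_1\ge\dots\ge\lambda_d>0$, then*
$$\mathcal W_p\big(F,\mathcal N(0,\Sigma)\big)\le C_p\sum_{i,j}\frac{\|\Gamma_{ij}-\Sigma_{ij}\|_p}{\sqrt{\max(\lambda_i,\lambda_j)}} .$$

*Proof.* Let $N\sim\mathcal N(0,\Sigma)$ be independent of $(F,\Gamma)$, and put $F^s=F\cos s+N\sin s$ for $0\le s\le\pi/2$. For $\phi\in C_c^\infty$, (9) gives
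$$\frac d{ds}\mathbb E\phi(F^s)=-\sin s\cos s\sum_{i,j}\mathbb E\big[(\Gamma-\Sigma)_{ij}\,\partial_{ij}\phi(F^s)\big].$$
In the $(i,j)$ term, integrate by parts in $N_{i\wedge j}$. The right side becomes $\cos s\,\mathbb E[\nabla\phi(F^s)\cdot\mathbf V]$, where
$$\mathbf V=-\sum_{i,j}(\Gamma-\Sigma)_{ij}\,\frac{N_{i\wedge j}}{\lambda_{i\wedge j}}\,\mathbf e_{i\vee j}.$$
So the laws $\mu_s$ of $F^s$ solve the continuity equation with velocity $v_s(x)=\cos s\,\mathbb E[\mathbf V\mid F^s=x]$. For weakly continuous solutions, the $\mathcal W_p$ distance between the endpoints is at most $\int\|v_s\|_{L^p(\mu_s)}ds$ [AGS, Theorem 8.3.1]. This integral is at most $\|\mathbf V\|_p$. ∎

We use standard Malliavin calculus [Nu]. A stochastic differential equation with $C^1$ coefficients, one-sided Lipschitz drift and Lipschitz diffusion coefficient has a Malliavin differentiable solution, whose derivative solves the linearized equation [IRS, Corollary 3.5]. This applies to $\hat Y$.

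Fix a finite $t\le T$. For a process $v$, write $[v]=(\int_0^t|v_s|^2ds)^{1/2}$. For bounded progressive $v=(v^1,v^2)$, put $D_v=\langle D\,\cdot\,,v\rangle_{L^2[0,t]}$. The duality formula is
$$\mathbb E\Big[\Xi\int_0^tv\cdot dW\Big]=\mathbb E[D_v\Xi],\qquad\Xi\in\mathbb D^{1,2}.\tag{10}$$
Because $v$ is adapted, the stochastic Fubini theorem shows that $U^v_s=D_v\hat Y_s$ solves
$$dU=\eta^{-1}\nabla_yf\,U\,ds+\eta^{-1/2}\tau v^2\,ds+\eta^{-1/2}(\nabla_y\tau\,U)\,dW^2,\qquad U_0=0,$$
with coefficients evaluated at $(\bar X_s,\hat Y_s)$.

**Lemma 9.** *For $1<r<m$, we have $\|[U^v]\|_r\le C\sqrt\eta\,\|[v]\|_r$, with $C$ independent of $t$.*

*Proof.* Fix $\epsilon>0$ and put
$$P_s=|U_s|^2+\frac\kappa\eta\int_0^s|U|^2,\qquad Q_s=\epsilon+\int_0^s|v|^2 .$$
By (A2) and Young's inequality, the drift of $P$ is at most $C|v|^2-(m-2)\eta^{-1}|\nabla_y\tau\,U|^2$. Also $d\langle P\rangle\le4\eta^{-1}P|\nabla_y\tau\,U|^2ds$. Hence the drift of $P^{m/2}$ is at most $CP^{m/2-1}|v|^2$.

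With $x=P/Q$, the drift of $P^{m/2}Q^{(r-m)/2}$ is then at most
$$\Big(Cx^{m/2-1}-\frac{m-r}2x^{m/2}\Big)Q^{r/2-1}|v|^2\le CQ^{r/2-1}|v|^2 .$$
Localization gives $\mathbb E[P_t^{m/2}Q_t^{(r-m)/2}]\le C\,\mathbb EQ_t^{r/2}$. Since $P^{r/2}\le Q^{r/2}+P^{m/2}Q^{(r-m)/2}$, we get $\mathbb EP_t^{r/2}\le C\,\mathbb EQ_t^{r/2}$. Let $\epsilon\to0$. ∎

*Proof of Theorem 1.* We may assume $p\ge2$. By Proposition 7, it suffices to prove $\mathcal W_p(F_t,G_t)\le C\sqrt\eta$.

Let $g_s(y)=\Pi_{t,s}H(\bar X_s,y)$, so that $|g_s|+|\nabla g_s|\le Ce^{-\beta(t-s)}$. Rotate coordinates so that $\Sigma=\operatorname{Cov}F_t$ is diagonal, with entries $\lambda_1\ge\dots\ge\lambda_d\ge0$. Let $h^i_s=g^i_s(\hat Y_s)$ be the $i$-th row, and put
$$J_{ij}=\int_0^th^i_s\cdot h^j_s\,ds,\qquad n_i=\|[h^i]\|_p .$$
Then $\mathbb EJ=\Sigma$. By (10), identity (9) holds for $F=F_t$ with
$$\Gamma_{ij}=D_{h^j}F_i=J_{ij}+\int_0^t\big(\nabla g^i_s(\hat Y_s)U^{h^j}_s\big)\cdot dW_s .$$
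BDG and Lemma 9 give $\|\Gamma_{ij}-J_{ij}\|_p\le C\sqrt\eta\,n_j$.

Let $p'$ be the conjugate exponent of $p$. By (10), Lemma 9 and BDG,
$$\Big|\mathbb E\Big[J_{ij}\int_0^tv\cdot dW\Big]\Big|\le C\,\mathbb E\big[([h^i]+[h^j])\,[U^v]\big]\le C\sqrt\eta\,(n_i+n_j)\Big\|\int_0^tv\cdot dW\Big\|_{p'} .$$
These integrals are dense among the centred $L^{p'}$ functionals of $(W_s)_{s\le t}$. Therefore
$$\|J_{ij}-\Sigma_{ij}\|_p\le C\sqrt\eta\,(n_i+n_j).$$
In particular $n_i^2\le\|J_{ii}\|_p\le\lambda_i+C\sqrt\eta\,n_i$, so $n_i\le C\sqrt{\lambda_i+\eta}$. We conclude that
$$\|\Gamma_{ij}-\Sigma_{ij}\|_p\le C\sqrt\eta\,\sqrt{\max(\lambda_i,\lambda_j)+\eta}.$$
Add to $F_t$ an independent $\mathcal N(0,\eta I)$ vector, and apply Lemma 8 with $\Gamma+\eta I$ and $\Sigma+\eta I$. The added noise costs $C\sqrt\eta$ on each side, so $\mathcal W_p(F_t,\mathcal N(0,\Sigma))\le C\sqrt\eta$.

It remains to compare two Gaussian laws. Choose, measurably in $s$, couplings $(\hat Y_s,Y^*_s)$ that realize (7), with $Y_s^*\sim\mu^{\bar X_s}$. Let $(N,N^*)$ be a centred Gaussian vector with covariance
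$$\int_0^t\mathbb E[k_sk_s^\top]\,ds,\qquad k_s=\begin{pmatrix}g_s(\hat Y_s)\\ g_s(Y^*_s)\end{pmatrix}.$$
Then $N\sim\mathcal N(0,\Sigma)$, and $N^*$ has the law of $G_t$. Moreover,
$$\mathbb E|N-N^*|^2\le C\int_0^te^{-2\beta(t-s)}\big(\eta^2+e^{-\kappa s/\eta}\big)ds\le C\eta .$$
Since $N-N^*$ is Gaussian, $\|N-N^*\|_p\le C\sqrt\eta$. ∎

## 4. Proof of Theorem 4

We replace the martingale increments by Gaussian ones, starting from the last. Because two moments match, replacing increment $k$ will move the path at a later time $t$ by about $1/(t-k)$. These displacements add up to a logarithm.

In this section constants depend only on $d$ and $b$, and $\varphi_V$ is the $\mathcal N(0,V)$ density.

### 4.1 Two lemmas

**Lemma 10 (score estimate).** *Let $\xi$ be a random vector and $\Delta$ a random symmetric matrix, and put $\varrho=1+|\xi|+|\Delta|$. Assume*
$$\mathbb E\xi=0,\qquad\mathbb E[\xi\xi^\top+\Delta]=0,\qquad\mathbb Ee^{\varrho/b}\le2e^{(1+\sqrt d)/b}.$$
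*Let $V$ be a deterministic symmetric matrix such that $V$ and $V+\Delta$ have spectra in $[u/2,2u]$, where $u\ge1$. Put $p(z)=\mathbb E\varphi_{V+\Delta}(z-\xi)$. There is $\epsilon_0=\epsilon_0(d,b)\in(0,1]$ such that*
$$\Big|\nabla\log\frac p{\varphi_V}(z)\Big|\le C\,\frac{u+|z|^2}{u^3}\qquad\text{for }|z|\le\epsilon_0u .$$

*Proof.* For $\lambda\in[0,1]$, put
$$V_\lambda=V+\lambda^2\Delta,\qquad\phi_\lambda(z)=\varphi_{V_\lambda}(z-\lambda\xi),\qquad\psi_\lambda=\log(\phi_\lambda/\varphi_V).$$
The spectrum of $V_\lambda$ lies in $[u/2,2u]$, and $|V^{-1}-V_\lambda^{-1}|\le4|\Delta|/u^2$. Explicitly,
$$\psi_\lambda=-\tfrac12\log\frac{\det V_\lambda}{\det V}+\tfrac12z^\top(V^{-1}-V_\lambda^{-1})z+\lambda\xi^\top V_\lambda^{-1}z-\tfrac{\lambda^2}2\xi^\top V_\lambda^{-1}\xi .$$
For $|z|\le\epsilon_0u$ this gives
$$-C\varrho^2\le\psi_\lambda\le C+4\epsilon_0\varrho,\qquad|\nabla\psi_\lambda|\le C\varrho/u .\tag{11}$$

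Let $\mathsf Q=\sum_{i,j}\Delta_{ij}\partial_{ij}$ and $\mathsf D=-\xi\cdot\nabla+\lambda\mathsf Q$. The heat equation gives
$$\partial_\lambda\phi_\lambda=\mathsf D\phi_\lambda,\qquad\partial^2_\lambda\phi_\lambda=(\mathsf D^2+\mathsf Q)\phi_\lambda,\qquad\partial^3_\lambda\phi_\lambda=(\mathsf D^3+3\mathsf D\mathsf Q)\phi_\lambda .$$
By the moment assumptions, the first two have mean zero at $\lambda=0$. With $h_\lambda=\partial_\lambda^3\phi_\lambda/\phi_\lambda$, Taylor's formula yields
$$\nabla\frac p{\varphi_V}=\frac12\int_0^1(1-\lambda)^2\,\mathbb E\big[(\nabla h_\lambda+h_\lambda\nabla\psi_\lambda)e^{\psi_\lambda}\big]d\lambda .\tag{12}$$

Put $w=u^{-1/2}+|z|/u\le2$. A $z$-derivative of $\phi_\lambda$ of order $j$, divided by $\phi_\lambda$, is a linear combination of products of $j-2i$ entries of $V_\lambda^{-1}(z-\lambda\xi)$ and $i$ entries of $V_\lambda^{-1}$. It is therefore $O((\varrho w)^j)$, and its gradient is $O(u^{-1}(\varrho w)^{j-1})$.

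Only orders $3\le j\le6$ occur in $h_\lambda$, with coefficients $O(\varrho^3)$. Hence $|h_\lambda|\le C\varrho^9w^3$ and $|\nabla h_\lambda|\le C\varrho^9w^2/u$. If $4\epsilon_0<1/b$, then (11) and (12) give
$$|\nabla(p/\varphi_V)|\le Cw^2u^{-1}\,\mathbb E[\varrho^{10}e^{4\epsilon_0\varrho}]\le Cw^2/u .$$
Finally, $p/\varphi_V=\mathbb Ee^{\psi_1}\ge e^{-C\mathbb E\varrho^2}$ by Jensen's inequality. ∎

**Lemma 11 (one replacement).** *Let $V(t)=V(t_0)+(t-t_0)I$ for $t\ge t_0$, with $V(t_0)$ deterministic and positive definite. Let $\xi$ be integrable, and let $\Delta$ be a random symmetric matrix such that $V(t_0)+\Delta$ has spectrum in a fixed compact subset of $(0,\infty)$.*

*Suppose that, given $(\xi,\Delta)$, the continuous process $(z_t)_{t\ge t_0}$ is Gaussian with mean $\xi$ and covariance $V(s\wedge t)+\Delta$. Let $p_t$ be the density of $z_t$, and put $e_t=\nabla\log(p_t/\varphi_{V(t)})$. Then*
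$$w_t=z_t-z_{t_0}+\int_{t_0}^t\nabla\log p_r(z_r)\,dr$$
*has the law of a standard Brownian motion started at time $t_0$, and*
$$z_t-V(t)\int_t^\infty V(r)^{-1}e_r(z_r)\,dr=-V(t)\int_t^\infty V(r)^{-1}dw_r .\tag{13}$$

*Proof.* Let $\mathcal G_t=\sigma(z_r:r\ge t)$ and $\zeta_t=(V(t)+\Delta)^{-1}(z_t-\xi)$. For $s\le t$, Gaussian conditioning gives
$$\mathbb E[\zeta_s\mid\mathcal G_t,\xi,\Delta]=\zeta_t,\qquad\mathbb E[z_t-z_s\mid\mathcal G_t,\xi,\Delta]=(t-s)\zeta_t .$$
The increments of $z$ after time $r$ are independent of $(\xi,\Delta,z_r)$. Hence
$$\mathbb E[\zeta_r\mid\mathcal G_r]=\mathbb E[\zeta_r\mid z_r]=-\nabla\log p_r(z_r).$$
The tower property now gives $\mathbb E[w_t-w_s\mid\mathcal G_t]=0$.

Thus, for every $t_1$, the process $s\mapsto w_{t_1}-w_{t_1-s}$ is a continuous $(\mathcal G_{t_1-s})$-martingale with bracket $sI$. By Lévy's theorem it is a Brownian motion. Since $t_1$ is arbitrary, so is $w$.

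We have $dz=dw+(V^{-1}z-e_t(z_t))dt$, and therefore $d(V^{-1}z)=V^{-1}(dw-e_t(z_t)dt)$. Integrate from $t$ to $\infty$. Almost surely $V(r)^{-1}z_r\to0$ and the Wiener integral converges, which gives (13). ∎

The right side of (13) is a centred Gaussian process with covariance $V(s)V(s\vee t)^{-1}V(t)=V(s\wedge t)$.

### 4.2 The coupling

Let $\ell=KL$, where $K\ge4$ will be chosen at the end. Until then, constants do not depend on $K$. For $t\ge k$, set
$$u_k(t)=\ell+t-k,\qquad V_k(t)=u_k(t)I+R_k .$$
We construct continuous processes $(\omega_k(t))_{t\ge k}$, for $k=n,n-1,\dots,0$, with the following property:

$(\mathrm P_k)$ Given $\mathcal F_k$, the process $\omega_k$ is Gaussian with mean $S_k$ and covariance $V_k(s\wedge t)$.

Construct $\omega_n$ from independent Gaussian noise. Given $\omega_{k+1}$, put
$$z^k_t=\omega_{k+1}(t)-S_k,\qquad\xi=\xi_{k+1},\qquad\Delta=R_{k+1}-R_k-I .$$
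Then $V_{k+1}(t)=V_k(t)+\Delta$. Conditionally on $\mathcal F_k$, Lemma 11 applies with $t_0=k+1$ and $V=V_k$. It produces functions $e^k_r$ and a Brownian motion $w$ independent of $\mathcal F_k$. Extend the increments of $w$ to $[k,k+1]$ with fresh independent noise, and define
$$\omega_k(t)=S_k-V_k(t)\int_t^\infty V_k(r)^{-1}dw_r,\qquad t\ge k .$$
Then $(\mathrm P_k)$ holds, and (13) gives
$$\omega_{k+1}(t)-\omega_k(t)=V_k(t)\int_t^\infty V_k(r)^{-1}e^k_r(z^k_r)\,dr,\qquad t\ge k+1 .\tag{14}$$
By $(\mathrm P_0)$, the process $B_t=\omega_0(t)-\omega_0(0)$ is a standard Brownian motion.

### 4.3 A good event

Put $g(u)=L+\log(u/\ell)$ for $u\ge\ell$, and
$$Q_j=\sum_{i=1}^j\frac{|B_j-B_{j-i}|^2}{i^2}+\int_0^n\frac{|B_{j+s}-B_j|^2}{(1+s)^2}\,ds .$$
We claim that, with probability at least $1-Ce^{-L}$,
$$|\xi_k|\le CL,\qquad|\omega_k(t)-S_k|\le C\sqrt{u_k(t)\,g(u_k(t))},\qquad Q_j\le CL\tag{15}$$
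for all $k\le n$, all $t\ge k$ and all integers $j\le2n$. Since $n\le e^L$, it suffices to bound each failure probability by $Ce^{-2L}$ for fixed $k$ or $j$.

The first bound follows from (4).

For the second, given $\mathcal F_k$, the process $\omega_k-S_k$ is a Gaussian martingale with covariance at most $2u_k(t)I$. By the exponential maximal inequality, for large $C$ the bound fails on the range $2^i\ell\le u_k(t)\le2^{i+1}\ell$ with probability at most $2de^{-2L-i}$. Sum over $i\ge0$.

For the third, $\mathbb EQ_j\le C\log n$. By the discrete and continuous Hardy inequalities, the seminorm $\sqrt{Q_j}$ is at most twice the Cameron–Martin norm. Gaussian concentration gives
$$\mathbb P\big(\sqrt{Q_j}>\sqrt{\mathbb EQ_j}+4\sqrt L\big)\le e^{-2L}.$$

### 4.4 The total displacement

Work on the event (15), and let
$$\mathcal D=\max_{k\le n}\sup_{t\ge k}|\omega_k(t)-\omega_0(t)|.$$
With $u=u_k(r)$, we have $|z^k_r|\le C\sqrt{u\,g(u)}$. Since $g(u)/u\le L/\ell=1/K$, this is at most $\epsilon_0u$ for large $K$. The matrices $V_k(r)$ and $V_{k+1}(r)$ have spectra in $[u/2,2u]$. By (4), Lemma 10 applies conditionally on $\mathcal F_k$, and (14) gives
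$$|\omega_{k+1}(t)-\omega_k(t)|\le Cu_k(t)\int_t^\infty\frac{u_k(r)+|z^k_r|^2}{u_k(r)^4}\,dr .\tag{16}$$
The right side is at most $C\int_\ell^\infty g(u)u^{-2}du$, so $\mathcal D<\infty$.

Fix $t$. We sum (16) over $0\le k\le\min(t,n)-1$, splitting each integral into two ranges.

*The range $r>k+n$.* Since $g(\ell+n)\le2L$, each $k$ contributes at most
$$C\int_{\ell+n}^\infty g(u)u^{-2}du\le CL/n .$$
The total is at most $CL$.

*The range $t\le r\le k+n$.* This range is empty unless $t\le2n$. On it, $|z^k_r|\le C\sqrt{u_k(r)L}$. Write $z^k_r=(B_r-B_k)+y$, where
$$y=[\omega_{k+1}(r)-\omega_0(r)]-[\omega_k(k)-\omega_0(k)]+[\omega_k(k)-S_k].$$
Then $|y|\le2\mathcal D+C\sqrt{\ell L}$. The inequality $|z|^2\le|z-y|^2+2|z||y|$ gives
$$u_k(r)+|z^k_r|^2\le u_k(r)+C(\mathcal D+\sqrt{\ell L})\sqrt{u_k(r)L}+|B_r-B_k|^2 .$$
The first term contributes at most $C\sum_ku_k(t)^{-1}\le CL$ to the sum. The second contributes at most
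$$C(\mathcal D+\sqrt{\ell L})\sqrt L\sum_ku_k(t)^{-3/2}\le C(\mathcal D+\sqrt{\ell L})\sqrt{L/\ell}=CK^{-1/2}\mathcal D+CL .$$
For the third, let $j=\lfloor t\rfloor$ and use $|B_r-B_k|^2\le2|B_j-B_k|^2+2|B_r-B_j|^2$. Since
$$u_k(t)\int_t^\infty u_k(r)^{-4}dr\le(j-k)^{-2},\qquad\sum_{k\le j-1}u_k(t)\,u_k(r)^{-4}\le(1+r-j)^{-2},$$
its contribution is at most $CQ_j\le CL$.

Taking the supremum over $t$ gives $\mathcal D\le CL+CK^{-1/2}\mathcal D$. Fix $K$ large enough to absorb the last term. Then $\mathcal D\le CL$, and
$$|S_k-B_k|\le|S_k-\omega_k(k)|+\mathcal D+|\omega_0(0)|\le\mathcal D+C\sqrt{\ell L}\le CL .$$
This proves Theorem 4. ∎

## 5. Proof of Theorem 2

We may assume $p\ge2$. Put
$$g_s(y)=\bar q(\bar X_s)^{-1/2}H(\bar X_s,y),\qquad M_t=\int_0^tg_s(\hat Y_s)\,dW_s,\qquad\chi_s=g_sg_s^\top-I .$$
The functions $\chi_s$ and their gradients are uniformly bounded, and $\int\chi_s\,d\mu^{\bar X_s}=0$.

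The kernel $\mathsf K_{t,s}=\Pi_{t,s}\bar q(\bar X_s)^{1/2}$ is uniformly Lipschitz in $s$. Hence
$$\mathcal T\omega(t)=\mathsf K_{t,t}\,\omega(t)-\int_0^t\partial_s\mathsf K_{t,s}\,\omega(s)\,ds$$
defines a linear map on $C([0,T];\mathbb R^d)$ of norm at most $C$. It sends $M$ to $F$, and it sends a Brownian motion to a copy of $G$. By Proposition 7, it suffices to couple $M$ with a Brownian motion $B'$ so that
$$\Big\|\sup_{t\le T}|M_t-B'_t|\Big\|_p\le C\sqrt\eta\log(1/\eta).\tag{17}$$

Let $n=\lceil T/\eta\rceil$ and $h=T/n\in[\eta/2,\eta]$. With $(\mathcal F_t)$ the Brownian filtration, define the continuous processes
$$N_t=\frac1h\,\mathbb E\Big[\int_0^T\chi_s(\hat Y_s)\,ds\,\Big|\,\mathcal F_t\Big],\qquad\mathsf R_t=N_t-\frac1h\int_0^t\chi_s(\hat Y_s)\,ds .$$
For $s\ge t$, Lemma 5 gives $\mathbb E[|D_t\hat Y_s|\mid\mathcal F_t]\le C\eta^{-1/2}e^{-\kappa(s-t)/(2\eta)}$. By the Clark–Ocone formula, each entry of $N$ therefore satisfies
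$$d\langle N\rangle_t\le C\eta^{-1}dt .\tag{18}$$

By the Markov property and (6), $\mathsf R_t$ is a $C$-Lipschitz function of $\hat Y_t$. By (7), $|\mathbb E\mathsf R_t|\le C$, and by (5), $\mathbb E|\hat Y_t|\le C$. Thus $|\mathsf R_t|\le C(1+|\hat Y_t|)$.

Set $L=p\log n$ and $\varsigma=T\wedge\inf\{t:|\mathsf R_t|\ge L\}$. For small $\eta$ we have $|\mathsf R_0|<L$, and Proposition 7 gives $\mathbb P(\varsigma<T)\le Cn^{-p}$.

Adjoin an independent $d$-dimensional Brownian motion $W'$ to the filtration, and put
$$M'_t=M_{t\wedge\varsigma}+W'_t-W'_{t\wedge\varsigma},\qquad S_k=h^{-1/2}M'_{kh},\qquad R_k=\mathsf R_{kh\wedge\varsigma}.$$
Then $|R_k|\le L$. The process
$$h^{-1}\big(\langle M'\rangle_t-tI\big)+\mathsf R_{t\wedge\varsigma}=N_{t\wedge\varsigma}$$
is a martingale, which gives the first condition in (4). By (18) and the boundedness of $g$ and $\chi$, the increments of $S$ and $R$ have uniform conditional Gaussian tail bounds. This gives the second condition, with $b$ independent of $\varepsilon$ and $\eta$.

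Let $B$ be given by Theorem 4, and put $B'_t=\sqrt h\,B_{t/h}$. Outside an event $\mathcal E$ of probability at most $Cn^{-p}$,
$$\max_{k\le n}|M_{kh}-B'_{kh}|\le C\sqrt\eta\log n .$$
By (8), passing from the grid to $[0,T]$ costs at most $C\sqrt{\eta\log n}$ in $L^p$. The event $\mathcal E$ contributes at most
$$\Big\|\sup_t|M_t-B'_t|\Big\|_{2p}\,\mathbb P(\mathcal E)^{1/(2p)}\le Cn^{-1/2}.$$
This proves (17). ∎

## 6. Proof of Theorem 3

In both systems take $f=-y$, $\tau=1$ and $x_0=y_0=0$. Then $Y_t=\mathcal Y_{t/\eta}$ for an Ornstein–Uhlenbeck process $\mathcal Y$ with invariant law $\mu=\mathcal N(0,\frac12)$. Condition (A2) holds for every $m$.

**System I.** Take $c=1-\cos x+\sin y$ and $\sigma=1$. Then $\bar X=0$ and $G=\sqrt{\bar q}\,B$, where $\bar q=\alpha+(1-\alpha)\bar q_2$. Here $\bar q_2>0$, because $\mathcal L\Phi=-\sin y$ forces $\Phi$ to be nonconstant. So $\bar q$ is bounded below uniformly in $\alpha$.

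**System II.** Take $c=0$ and a smooth $\sigma=\sigma(y)\in[1,2]$ with $\sigma(0)=1$ and $\sigma(y)=2$ for $|y|\ge1$. Then $\Theta=\sqrt\alpha\int\sigma(Y)dW^1$ and $G=\sqrt\alpha\,\bar\sigma B$, where $\bar\sigma^2=\int\sigma^2d\mu\in[1,4)$.

*Fixed time.* In System I, $\mathbb E\sin Y_s=0$ by symmetry. Theorem 1 gives $\mathbb E\Theta_s^2=\bar qs+O(\delta)$ and $\mathbb E\Theta_s^4\le C$. Hence
$$\mathbb E\Theta_1=\delta^{-1}\int_0^1\mathbb E[1-\cos(\delta\Theta_s)]\,ds=\bar q\,\delta/4+O(\delta^2).$$
Since $G_1$ is centred, this proves (a). It also gives the lower bound $\sqrt\varepsilon/C$ on path space.

*Path space.* It remains to obtain the lower bound $\sqrt\eta\log(1/\eta)/C$. For a small constant $\vartheta>0$, put
$$n=1/\eta,\qquad k=\lceil\vartheta\log n\rceil,\qquad h=k\eta,\qquad J=\lfloor1/h\rfloor=n^{1-o(1)} .$$
The functional
$$\Lambda(\omega)=\max_{1\le j\le J}|\omega(jh)-\omega((j-1)h)|$$
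is 2-Lipschitz. The asymptotics of Gaussian maxima give
$$\mathbb E\Lambda(B)\sim\sqrt{2h\log n}\sim\sqrt{2\vartheta\eta}\,\log n .$$

*Case $\eta\ge\varepsilon$.* Use System I. Since $|c|\le3$, we have $\Lambda(\Theta)\le3k\sqrt\eta+\sqrt\alpha\,\Lambda(W^1)$. Since $\alpha\le\frac12$, we have $\sqrt{\bar q}-\sqrt\alpha\ge c_1$ for a constant $c_1>0$. Therefore
$$\mathbb E\Lambda(G)-\mathbb E\Lambda(\Theta)\ge\big(c_1\sqrt{2\vartheta}-3\vartheta-o(1)\big)\sqrt\eta\log n .$$
The leading coefficient is positive for small $\vartheta$.

*Case $\eta<\varepsilon$.* Use System II, for which $\bar q\ge\alpha\ge\frac12$. Fix $\bar\sigma<s_1<s_2<2$. Then
$$\pi_0=\inf_y\mathbb P_y\Big(\int_0^1\sigma^2(\mathcal Y_s)\,ds\ge s_2^2\Big)>0 .$$
Indeed, for $y\ge0$ the process dominates the one started at $0$, which stays above $1$ on $[1-s_2^2/4,1]$ with positive probability. The case $y\le0$ is symmetric.

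Consider any one of the $J$ blocks and condition on its past. Since $Y$ and $W^1$ are independent, the increment of $\int\sigma(Y)dW^1$ over the block exceeds $s_1\sqrt{2h\log n}$ with probability at least
$$\pi_0^k\;\mathbb P\big(\mathcal N(0,1)>(s_1/s_2)\sqrt{2\log n}\big)=n^{-\vartheta|\log\pi_0|-(s_1/s_2)^2-o(1)} .$$
Choose $\vartheta$ so that $\vartheta|\log\pi_0|+(s_1/s_2)^2<1$. With probability tending to one, some block then has such an increment. Hence
$$\mathbb E\Lambda(\Theta)-\mathbb E\Lambda(G)\ge\sqrt\alpha\,\big(s_1-\bar\sigma-o(1)\big)\sqrt{2\vartheta\eta}\,\log n .$$
This proves (b). ∎
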